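\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\eps{\varepsilon}
\def\dif{\mathrm d}
\def\id{\mathrm{id}}
\def\dist{\operatorname{dist}}
\def\div{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Varadhan's formula for degenerate SPDEs]{Varadhan's Formula and the Strong Maximum Principle for Degenerate Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} Degenerate SPDE, H\"ormander's condition, Varadhan's formula, Strong maximum principle, DiPerna--Lions theory, Nonlinear filtering}

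\begin{abstract}
We study degenerate SPDEs whose H\"ormander condition uses $r$ rounds of brackets with the gradient noise. We prove that the fundamental solution $p_t$ is strictly positive and that its small time exponent is $2^{r+1}-1$, in place of the classical exponent $1$. When the bracket structure is regular, $t^{2^{r+1}-1}\log p_t$ converges uniformly, in probability, to a limit given by a nonrandom sub-Finsler distance. We also prove a strong maximum principle, with the same rate, for quasilinear equations with measurable unbounded coefficients and Sobolev drift. The results give the small time asymptotics of the filtering density under correlated noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_0,V_\alpha,Z_l$ be finitely many smooth vector fields on a compact connected Riemannian manifold $M$. We study the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
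\dif u_t=\big(\tfrac12V_\alpha^*V_\alpha^*+V_0^*\big)u_t\,\dif t+Z_l^*u_t\circ\dif W^l_t,
\end{equation}
where $W$ is an $n$-dimensional Brownian motion and $X^*u:=-\div(uX)$. Repeated indices are summed, and always $\alpha\geq1$. Let $B$ be a Brownian motion independent of $W$. The fundamental solution $p_t(x,\cdot)$ of \eqref{SPDE} is the conditional density, given $W$, of the diffusion
\begin{equation}\label{SDE}
\dif X_t=V_0(X_t)\dif t+V_\alpha(X_t)\circ\dif B^\alpha_t+Z_l(X_t)\circ\dif W^l_t,\qquad X_0=x.
\end{equation}
The quadratic form in the stochastic parabolic condition is $\sum_\alpha\xi(V_\alpha)^2$, and it may degenerate. Introduce the Lie algebras
\begin{equation}\label{Lie}
\g_0:=\mathrm{Lie}\{V_\alpha\},\qquad \g_{k+1}:=\mathrm{Lie}\{X,\ [X,Z_l]:\ X\in\g_k,\ l\leq n\}.
\end{equation}
The conditional form of the strong H\"ormander condition is
$$
\g_r(x)=T_xM\quad\text{for all }x\in M,\leqno{\bf(H)}
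$$
where $r$ denotes the least integer with this property.

For $Z=0$ there are three classical theorems under {\bf(H)}. The kernel is smooth, by H\"ormander's theorem. It is strictly positive \cite{Bo,SV}. Finally, $t\log p_t(x,x')\to-d_0(x,x')^2/2$, where $d_0$ is the control distance; this is due to Varadhan \cite{Va} in the elliptic case and to L\'eandre \cite{Le} in general.

For SPDEs, smoothness goes back to Bismut and Michel \cite{BM} and to Chaleyat-Maurel and Michel \cite{CM}. Krylov \cite{Kr} and Qiu \cite{Qi} allow coefficients that are measurable in time when $r=0$. Zhang \cite{Zh} proved well-posedness and the weak maximum principle for unbounded, degenerate and non-smooth coefficients by the DiPerna--Lions method \cite{DL}. Harnack type inequalities are known in the super-parabolic case \cite{DG,Wa}. Kinetic models, where the brackets come from the drift, are treated in \cite{PP}, and small time expansions on the diagonal for the robust Zakai equation in \cite{LR}. Gassiat and Suciu \cite{GS} proved Chow's theorem in the presence of a rough drift, for bracket generating control fields.

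To our knowledge, neither positivity nor the off-diagonal asymptotics were known for $r\geq1$, that is, when the noise is needed to reach all directions. The support theorem does not apply, since it varies $W$, which is frozen here. Smooth approximations are misleading too. If $W$ is replaced by a Lipschitz path, every first integral of the $V_\alpha$ moves at bounded speed, and the kernel can vanish on open sets.

We prove both results for every $r$, the exact asymptotics under a regularity assumption on the brackets. Here is an example. On the torus $(\R/2\pi\mathbb Z)^{r+1}$, let
\begin{equation}\label{Ex}
\dif X^0=\dif B,\qquad \dif X^k=\cos X^{k-1}\dif W^{2k-1}+\sin X^{k-1}\dif W^{2k},\quad 1\leq k\leq r.
\end{equation}
Then $X$ is an ordinary Brownian motion, so $\E p_t$ is the usual heat kernel. Nevertheless, there is a constant $c_r\in(0,\infty)$ such that, in probability,
$$
t^{2^{r+1}-1}\log p_t(x,y)\longrightarrow-c_r\dist(x^r,y^r)^{2^{r+1}}.
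$$

The exponents $1,3,7,15,\dots$ have a simple origin. Suppose that a move of order one along $\g_k$ in time $\tau$ has logarithmic cost $\tau^{-N}$. Make this move, and undo it afterwards, only when the intervening increment of $W$ has a favourable sign. This gains $\sqrt\tau$ in a new direction. Repeating it $t/\tau$ times gives a displacement of order one if $\tau=t^2$, at total cost $t^{-(2N+1)}$.

Section 2 contains the statements. Section 3 turns the above strategy into lower bounds, and Section 4 shows that its order cannot be improved. Section 5 identifies the limit. Section 6 proves the strong maximum principle for irregular coefficients, and Section 7 treats nonlinear filtering. A renormalization formula is proved in the appendix.

\section{Statements of Main Results}

Set
$$
q_k:=2^{k+1},\qquad N_k:=q_k-1,\qquad q_k':=q_k/N_k.
$$
We write \emph{whp} for ``with probability tending to one as $t\downarrow0$''. The first result is proved in Sections 3 and 4.

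\begin{theorem}\label{Main1}
Assume {\bf(H)}.
\begin{enumerate}[{\rm(I)}]
\item For each $t>0$, almost surely $p_t>0$ on $M\times M$.
\item For some constant $C$, $\min_{M\times M}p_t\geq\exp(-Ct^{-N_r})$ whp.
\item Let $1\leq k\leq r$. If some $\psi\in C^\infty(M)$ satisfies $\g_{k-1}\psi=0$ and $\psi(x)\neq\psi(x')$, then for some $c>0$, $p_t(x,x')\leq\exp(-ct^{-N_k})$ whp.
\end{enumerate}
\end{theorem}

For the exact limit we require the following regularity.

\smallskip
\noindent{\bf(R)} For $1\leq k\leq r$ there is a surjective submersion $\pi_k:M\to M_k$ with connected fibres and $\ker\dif\pi_k(x)=\g_{k-1}(x)$ for all $x$. Moreover, the dimension of
$$
\Delta_k(z):=\mathrm{span}\{\dif\pi_kZ_l(x)-\dif\pi_kZ_l(x'):\ x,x'\in\pi_k^{-1}(z),\ l\leq n\}
$$
does not depend on $z\in M_k$.
\smallskip

This condition is void for $r=0$. In \eqref{Ex} it holds with $\pi_k(x)=(x^k,\dots,x^r)$ and $\Delta_k=\R\partial_k$.

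Put $M_0=M$ and $\pi_0=\id$, and let $M_{r+1}$ be a point. Then $\pi_k=\varpi_k\circ\pi_{k-1}$, where $\varpi_k:M_{k-1}\to M_k$ is a submersion with compact connected fibres. We regard functions on $M_k$ as functions on $M_j$ for $j<k$.

We define norms $|\cdot|_k$ recursively. Let $\Delta_0=\mathrm{span}\{V_\alpha\}$ and $|v|_0=\inf\{|c|:v=c^\alpha V_\alpha\}$. Given $|\cdot|_k$, let $d_k$ be the associated length distance on $M_k$, with values in $[0,\infty]$. For absolutely continuous curves put $I_k(\gamma)=q_k^{-1}\int|\dot\gamma|_k^{q_k}$.

For $k\geq1$ and $\xi\in T_z^*M_k$, the function $(\xi(\dif\pi_kZ_l))_{l\leq n}$ on $\pi_k^{-1}(z)$ descends to a function $G_\xi:\varpi_k^{-1}(z)\to\R^n$, by \eqref{Down} below. With $w$ a Brownian motion, define
\begin{equation}\label{Ham}
\begin{gathered}
H_k(\xi):=\lim_{L\to\infty}\frac1L\,\E\sup_{\gamma:[0,L]\to\varpi_k^{-1}(z)}\Big[\int_0^LG_\xi(\gamma)\cdot\dif w-I_{k-1}(\gamma)\Big],\\
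q_k^{-1}|v|_k^{q_k}:=\sup_\xi\big[\xi(v)-H_k(\xi)\big].
\end{gathered}
\end{equation}
The integral is defined by integration by parts. We shall show that $|\cdot|_k$ is a continuous norm on $\Delta_k$, and that $d_r$ is a finite distance inducing the topology of $M_r$.

\begin{theorem}[Varadhan's formula]\label{Main2}
Assume {\bf(H)} and {\bf(R)}. Then, in probability,
$$
\lim_{t\downarrow0}\ \sup_{x,x'\in M}\Big|\,t^{2^{r+1}-1}\log p_t(x,x')+\frac{d_r(\pi_rx,\pi_rx')^{2^{r+1}}}{2^{r+1}}\Big|=0.
$$
\end{theorem}

Our third result is local and allows irregular coefficients. Let $D\subset\R^d$ be open, and let $W$ be a Brownian motion for a filtration satisfying the usual conditions. Let $y$ be an $\R^{d_1}$-valued It\^o process
$$
\dif y_t=\mu_t\dif t+\nu_l(y_t)\dif W^l_t,
$$
with $y_0$ nonrandom and $\nu_l$ smooth. In filtering, $y$ is the observation. Let $V_\alpha(x,y)$ and $Z_l(x,y)$ be vector fields in $x\in D$, smooth in $(x,y)$ and evaluated at $y=y_t$. Define $\g_k$ by \eqref{Lie}, with $\tilde Z_l:=Z_l+\nu_l\cdot\nabla_y$ in place of $Z_l$. Consider the It\^o equation
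\begin{equation}\label{Rough}
\dif u=\big(\tfrac12Z_lZ_lu-Z_lg^l+V_\alpha F^\alpha+b\cdot\nabla u+f\big)\dif t+(g^l-Z_lu)\dif W^l
\end{equation}
in the sense of distributions on $D$. Here $b,f,F,g$ are predictable, and almost surely $b\in L^1_{loc}([0,\infty);W^{1,2}_{loc})$ and $f\in L^1_{loc}([0,\infty)\times D)$.

A \emph{non-negative solution} is an adapted process $u\geq0$, weakly continuous in $L^2_{loc}(D)$, such that $Vu:=(V_\alpha u)_\alpha\in L^2_{loc}([0,\infty)\times D)$ almost surely and \eqref{Rough} holds. We assume that, for some positive continuous function $K=K(t,x,y_t)$,
$$
\left\{\begin{aligned}
&F^\alpha V_\alpha u-\tfrac12|g|^2\geq K^{-1}|Vu|^2-Ku^2,\\
&|F|+|g|\leq K(|Vu|+u),\qquad f\geq-K(|Vu|+u).
\end{aligned}\right.\leqno{\bf(S)}
$$
No growth or boundary condition is imposed.

\begin{theorem}[Strong maximum principle]\label{Main3}
Let $u$ be a non-negative solution of \eqref{Rough} satisfying {\bf(S)}.
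\begin{enumerate}[{\rm(I)}]
\item Almost surely, for all $t>0$ and $X\in\bigcup_k\g_k$, we have $X(\cdot,y_t)1_{\{u_t=0\}}=0$ in the sense of distributions.
\item Suppose that $D$ is connected and that $\bigcup_k\g_k$ spans $\R^d$ at every $(x,y)$. Then almost surely, for all $0\leq s<t$, $u_s\neq0$ implies $u_t>0$ a.e.\ in $D$.
\item Let $O\subset D$ be open. Let $O_k$ be the set of points joined to $O$ by finitely many integral curves of fields $X(\cdot,y_0)$, $X\in\g_k$. Almost surely on $\{\int_{O_k}u_0>0\}$,
$$
\liminf_{t\downarrow0}\ t^{N_k}\log\int_Ou_t>-\infty.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The linear equations of \cite{Zh},
$$
\dif u=\big(\div(a\nabla u)+\div(bu)+cu+f\big)\dif t+(\sigma^l\cdot\nabla u+h^lu)\dif W^l,\qquad f\geq0,
$$
take the form \eqref{Rough} when $\sigma^l=-Z_l$ and $a=\frac12Z_l\otimes Z_l+A^{\alpha\beta}V_\alpha\otimes V_\beta$. Condition {\bf(S)} holds if, locally and uniformly in $\omega$, the measurable matrix $A$ is bounded and uniformly positive, $h$ is bounded and Lipschitz in $x$, and $c+\div b$ is bounded below. Since $F,g,f$ may depend on $(u,Vu)$, quasilinear equations are covered as well. Example \eqref{Ex} shows that the exponent in (III) is optimal.
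\end{remark}

\section{Positivity and Lower Bounds}

Constants $C$ may change from line to line, and $\|\cdot\|$ is the supremum norm. We assume {\bf(H)} in Sections 3--5.

Let $\Phi_{s,t}$ be the stochastic flow of \eqref{SDE} (see \cite{Ku}), and let $\E^B$ denote integration over $B$ alone. Put $K_{s,t}\phi(x)=\E^B\phi(\Phi_{s,t}x)$. For fixed $s\leq t\leq t'$ we have $K_{s,t'}=K_{s,t}K_{t,t'}$ almost surely. The kernels of disjoint intervals are independent, and the law of $K_{s,t}$ depends only on $t-s$.

We use the following estimate of Kusuoka and Stroock (\cite[Corollary 3.25]{KS}, localized in charts). Consider a diffusion on a compact manifold with smooth drift and smooth bracket generating diffusion fields. Its transition density is smooth, and for $t\leq1$ the density and each of its space derivatives are bounded by
\begin{equation}\label{KS}
Ct^{-C}\exp\big(-\dist^2/(Ct)\big).
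\end{equation}

\begin{lemma}\label{Ker}
The kernel $K_{s,t}$ has a density $p_{s,t}\in C^\infty(M\times M)$. For $\delta>0$ and $t\leq1$, the density $p_t=p_{0,t}$ satisfies
$$
\E\|p_t\|^2\leq Ct^{-C},\qquad \E\sup_{\dist(x,x')\geq\delta}p_t(x,x')^2\leq C_\delta e^{-1/(C_\delta t)}.
$$
\end{lemma}
\begin{proof}
The kernel $\E[K_{0,t}\otimes K_{0,t}]$ is the transition kernel of two copies of \eqref{SDE} with the same $W$ and independent $B$'s. The diffusion fields $V_\alpha\oplus0$, $0\oplus V_\alpha$, $Z_l\oplus Z_l$ generate a Lie algebra containing $\g_r\oplus\g_r$, so \eqref{KS} applies.

Mollify the measure $K_{0,t}(x,\dif x')\dif x$ in a chart. The second moment of any derivative of the result at $(x,x')$ is an average of a derivative of the two-point density near $((x,x),(x',x'))$. Fatou's lemma and Sobolev's embedding give a smooth density with the stated bounds. It represents $K_{0,t}(x,\cdot)$ for every $x$, because this measure is weakly continuous in $x$.
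\end{proof}

A \emph{control} on $[0,t]$ is a measurable function $h$ of $W|_{[0,t]}$ that takes finitely many values, each a Lipschitz path starting at $0$. It need not be adapted. Let $\Phi^h_t$ be the flow obtained by replacing $B$ with $B+h$, defined separately for each value of $h$. The Cameron--Martin formula gives
\begin{equation}\label{CM}
K_{0,t}\phi(x)=\E^B\Big[\phi(\Phi_t^hx)\exp\Big(-\int_0^t\dot h\cdot\dif B-\frac12\int_0^t|\dot h|^2\Big)\Big].
\end{equation}

For the next two lemmas, embed $M$ in a Euclidean space and extend the vector fields with support in a fixed ball. All maps below are the identity outside this ball. They depend smoothly on a parameter $s\in[-1,1]$, which we treat as an extra coordinate left fixed by every map. We write $O(a)$ for a random function of $(s,x)$ whose $C^j$ norm is at most $C_{j,p}\,a$ in $L^p(\Omega)$, for all finite $j$ and $p$. We say that $F_t$ \emph{realizes} $\Psi$ if
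$$
F_t=\Psi+O(\sqrt t)\quad\text{and}\quad\E F_t=\Psi+O(t).
$$
By Taylor's formula, this property is preserved under composition.

\begin{lemma}\label{Euler}
Let $U$ be a smooth vector field. For each $m$, let $G_1,\dots,G_m$ be i.i.d.\ maps with $G_1=\id+O(1/m)$ and $\E G_1=\id+U/m+O(m^{-2})$. Then $G_m\circ\dots\circ G_1=e^U+O(m^{-1/2})$, and its mean is $e^U+O(1/m)$.
\end{lemma}
\begin{proof}
Put $F_i=G_i\circ\dots\circ G_1$ and $[F]_j=\max_{1\leq i\leq j}\|D^iF\|^{1/i}$. The chain rule gives
$$
[G\circ F]_j\leq(1+C\|G-\id\|_{C^j})[F]_j.
$$
By independence, $F_i=\id+O(1)$ uniformly in $i\leq m$. The increments of $Y_i=e^{(1-i/m)U}\circ F_i$ are
$$
Y_i-Y_{i-1}=\big(e^{(1-i/m)U}\circ G_i-e^{(1-i/m)U}\circ e^{U/m}\big)\circ F_{i-1}.
$$
The expression in parentheses is $O(1/m)$, has mean $O(m^{-2})$, and is independent of $F_{i-1}$. Hence the conditional means of the increments sum to $O(1/m)$. The remaining martingale is $O(m^{-1/2})$, by Burkholder's inequality in the Hilbert spaces $W^{j,2}$ and Sobolev's embedding.
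\end{proof}

\begin{lemma}\label{Steer}
Let $X=[\dots[V_\alpha,Z_{l_1}],\dots,Z_{l_k}]$. There is a smooth family of diffeomorphisms $\Psi_s$ preserving $M$, with $\Psi_0=\id$ and $\partial_s\Psi_s|_{s=0}=X$, that has the following property. For $t\leq1$ there are controls $h^\pm$ on $[0,t]$ such that $|\dot h^\pm|\leq Ct^{-2^k}$ and $\Phi_t^{sh^\pm}$ realizes $\Psi_s^{\pm1}$.
\end{lemma}
\begin{proof}
For $k=0$, take $\Psi_s=e^{sV_\alpha}$ and $\dot h^\pm=\pm e_\alpha/t$. By It\^o's formula, the process $t'\mapsto e^{\pm s(1-t'/t)V_\alpha}\circ\Phi_{t'}^{sh^\pm}$ on $[0,t]$ has martingale part $O(\sqrt t)$ and drift part $O(t)$. This proves the claim for $k=0$.

Assume the claim for $X$ and consider $[X,Z_l]$. Put $m=\lceil6\pi/t\rceil$ and $\tau=2\pi/m^2$, so that $3m\tau\leq t$. Consider a block of three intervals of length $\tau$. Let $\delta W,\delta B$ be the increments over the middle interval.

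Call the block \emph{active} if we use the control realizing $\Psi_s$ on the first interval, no control on the second, and the control realizing $\Psi_s^{-1}$ on the third. Write the first and third maps as $\Psi_s+E$ and $\Psi_s^{-1}+E'$. With $\Psi^*Y=(D\Psi)^{-1}Y\circ\Psi$, the map of an active block is
$$
\id+\Psi_s^*Z_j\,\delta W^j+\Psi_s^*V_\alpha\,\delta B^\alpha+(D\Psi_s)^{-1}E+E'\circ\Psi_s+O(\tau).
$$
The errors $E,E'$ are $O(\sqrt\tau)$, have means $O(\tau)$, and are independent of $\delta W$. An uncontrolled block has the same expansion with $\Psi_s=\id$.

Activate the block exactly when $\pm\delta W^l>0$. Since $\E(\delta W^l)^+=\sqrt{\tau/2\pi}=1/m$, the resulting map $G$ satisfies
$$
G=\id+O(1/m),\qquad \E G=\id\pm U_s/m+O(m^{-2}),\qquad U_s:=\Psi_s^*Z_l-Z_l.
$$
Use $m$ such blocks, and no control in the remaining time. By Lemma \ref{Euler}, this realizes $e^{\pm U_s}$. We have $U_0=0$ and $\partial_sU_s|_{s=0}=[X,Z_l]$. The control is $s$ times a control independent of $s$, whose derivative is bounded by $C\tau^{-2^k}\leq Ct^{-2^{k+1}}$.
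\end{proof}

We now pass from controls to densities by means of a submersion, as in \cite{BL}.

\begin{proposition}\label{Local}
For every $\eps>0$ there is $\delta>0$ such that whp
$$
p_t(x,x')\geq\exp(-\eps t^{-N_r})\quad\text{whenever }\dist(x,x')\leq\delta.
$$
\end{proposition}
\begin{proof}
By Jacobi's identity, the finitely many fields $X$ of Lemma \ref{Steer} with $k\leq r$ generate $\g_r$. Fix $x_0\in M$ and $a\in(0,1)$, and let $d=\dim M$. Among the corresponding families there are $\Psi^1,\dots,\Psi^d$ such that, with $\Theta_s=\Psi^d_{s_d}\circ\dots\circ\Psi^1_{s_1}$, the map $s\mapsto\Theta_s(x_0)$ has rank $d$ at some $s^0\in(-a,a)^d$.

This is Krener's argument \cite{Kre}. Suppose that $j<d$ factors parametrize a piece of a $j$-dimensional submanifold. By {\bf(H)}, some $X$ fails to be tangent to it at some point. Adding the family of $X$ raises the rank at that point.

Split $[0,t]$ into $2d$ equal intervals and realize, in order, the factors of $\Theta_{s^0}^{-1}\circ\Theta_s$. We obtain controls $h_s$, affine in $s\in(-a,a)^d$, with
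$$
\int_0^t|\dot h_s|^2\leq Ca^2t^{-N_r},
$$
where $C$ does not depend on $a$. The maps $(s,x)\mapsto\Phi^{h_s}_tx$ converge in $C^2$, in probability, to $\Theta_{s^0}^{-1}\Theta_sx$.

By the inverse function theorem, there are $c>0$ and a neighbourhood $U$ of $x_0$ such that the following holds whp. For all $x\in U$, the image of the uniform law on $(-a,a)^d$ under $s\mapsto\Phi_t^{h_s}x$ dominates $c\,\mathrm{vol}|_U$. Also, $\sup_s|\int\dot h_s\cdot\dif B|\leq at^{-N_r}$ whp. Indeed, given $W$, this supremum is bounded by the sum of the moduli of $2d$ centred Gaussian variables of variance at most $Ct^{-N_r}$.

Whp, the conditional probability given $W$ that both events occur is at least $1/2$. Averaging \eqref{CM} over $s$ then gives $p_t\geq\frac c2\exp(-Cat^{-N_r})$ on $U\times U$. Take $a$ small and use the compactness of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1} (I) and (II)]
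Take $\delta$ from Proposition \ref{Local} with $\eps=1$. For some $m$, any two points are joined by a chain of $m$ steps of length at most $\delta/3$. Apply the Chapman--Kolmogorov identity and integrate only over balls of radius $\delta/3$ around the chain. This gives $\min p_t\geq c\exp(-m(t/m)^{-N_r})$ whp, which is (II).

For fixed $t$ we have $\min p_t\geq\min p_{t-s,t}$. The right side is positive with probability tending to one as $s\downarrow0$. This proves (I).
\end{proof}

\section{Upper Bounds}

The identity $XZ_l\psi=Z_lX\psi+[X,Z_l]\psi$ shows that, for $j\geq1$,
\begin{equation}\label{Down}
\g_j\psi=0\quad\Longrightarrow\quad\g_{j-1}Z_l\psi=0.
\end{equation}
The next estimate is the key to both the upper bound and the exact limit. Its proof uses a perturbed test function, whose correctors are iterated integrals of $W$ damped on the time scales $\tau^2,\tau^4,\tau^8,\dots$

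\begin{lemma}\label{Corr}
Let $k\geq1$, and let $\psi\in C^\infty(M)$ satisfy $\g_{k-1}\psi=0$. For $0<\tau\leq\delta\leq1$ and $t=\delta\tau$, set
$$
R(x):=\psi(\Phi_{0,t}x)-\psi(x)-Z_l\psi(\Phi_{0,t}x)W^l_t.
$$
Then for all $\lambda\geq2$,
$$
\Big\|\frac1\lambda\log\E^Be^{\lambda\|R\|}\Big\|_{L^2(\Omega)}\leq C\Big(\delta^{3/2}\tau^{1/2}+\lambda\delta^2\tau^{2^k}+\frac{\log\lambda}\lambda\Big).
$$
The constant is uniform for $\psi$ in bounded subsets of $C^\infty(M)$.
\end{lemma}
\begin{proof}
For a word $I=(l_1,\dots,l_j)$ put $\psi_I=Z_{l_j}\cdots Z_{l_1}\psi$. By \eqref{Down}, $V_\alpha\psi_I=0$ whenever $|I|<k$. Let $\gamma_0=\gamma_1=0$ and $\gamma_j=\tau^{-2^{j-1}}$ for $j\geq2$. Define $\xi_\emptyset=1$ and
$$
\dif\xi_{Il}=-\xi_I\,\dif W^l-\gamma_{|I|+1}\xi_{Il}\,\dif s,\qquad\xi_{Il}(0)=0.
$$
Thus $\xi_l=-W^l$. By variation of constants and Burkholder's inequality, each further letter contributes a factor $\gamma_j^{-1/2}$. Hence
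\begin{equation}\label{Xi}
\sup_{s\leq t}\|\xi_I(s)\|_{L^p}\leq C_p\,\delta^{1/2}\tau^{(2^{|I|}-1)/2},\qquad1\leq|I|\leq k.
\end{equation}

Apply It\^o's formula to $\Xi_s=\sum_{|I|\leq k}\xi_I(s)\psi_I(\Phi_{0,s}x)$. For $|I|<k$, the term $\xi_I\psi_{Il}\,\dif W^l$ is cancelled by the noise of $\xi_{Il}$, and the $\dif B$ term vanishes. So the martingale part $N(x)$ of $\Xi_t$ has bracket at most
$$
Q:=C\sum_{|I|=k}\int_0^t\xi_I^2\,\dif s.
$$
The drift of $\Xi$ is bounded by $C\sum_I(1+\gamma_{|I|})|\xi_I|$. Moving the words of length at least two to the other side, we get
$$
|R(x)-N(x)|\leq A:=C\sum_{|I|\leq k}(1+\gamma_{|I|})\int_0^t|\xi_I|\,\dif s+C\sum_{2\leq|I|\leq k}|\xi_I(t)|.
$$
The variables $A$ and $Q$ depend on $W$ only. By \eqref{Xi}, $\gamma_{|I|}\|\xi_I\|_{L^p}\leq C_p(\delta/\tau)^{1/2}$. Since $\tau\leq\delta$, it follows that
$$
\|A\|_{L^p}\leq C_p\delta^{3/2}\tau^{1/2},\qquad\|Q\|_{L^2}\leq C\delta^2\tau^{2^k}.
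$$

It remains to take the supremum in $x$. Writing $N$ as $\Xi_t-\Xi_0$ minus the drift shows that $N$ is smooth in $x$, and that all moments of $\nabla N(x)$ are bounded uniformly in $x,\tau,\delta$. Fix $p>\dim M$ and put $Y_\pm=\pm\lambda N-p\lambda^2Q$. The exponential supermartingale gives $\E e^{2pY_\pm(x)}\leq1$. By the Sobolev and Cauchy--Schwarz inequalities,
$$
\E\|e^{Y_\pm}\|^p\leq C\int_M\E\big[(1+\lambda|\nabla N|)^pe^{pY_\pm}\big]\leq C\lambda^p.
$$
So $\Gamma:=\E^B(\|e^{Y_+}\|+\|e^{Y_-}\|)$ has mean at most $C\lambda$, which implies $\|\log^+\Gamma\|_{L^2}\leq C\log\lambda$. Finally,
$$
0\leq\lambda^{-1}\log\E^Be^{\lambda\|R\|}\leq A+p\lambda Q+\lambda^{-1}\log^+\Gamma.\qedhere
$$
\end{proof}

For $\phi\in C(M)$ define
$$
T^\lambda_{s,t}\phi:=\lambda^{-1}\log K_{s,t}e^{\lambda\phi}.
$$
These operators compose in the same way as the kernels. They preserve order and commute with the addition of constants, so they are contractions. They increase with $\lambda$, and
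\begin{equation}\label{Scale}
T^{c\lambda}_{s,t}\phi=c^{-1}T^\lambda_{s,t}(c\phi).
\end{equation}

Let $U_\delta(x')$ be the ball of radius $\delta$ about $x'$, and put $t'=t-t^{N_r+2}$. Apply Lemma \ref{Ker} and Markov's inequality to $p_{t',t}$. We find that whp, for all $x,x'$,
\begin{equation}\label{Point}
p_t(x,x')\leq t^{-C}K_{0,t'}(x,U_\delta(x'))+\exp(-t^{-N_r-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main1} (III)]
We may assume that $\psi(x')-\psi(x)=3$. Lemma \ref{Corr} with $\delta=1$ and $\lambda=\tau^{-N_k/2}$ gives, for small $\tau$,
$$
T^\lambda_{0,\tau}\psi\leq\psi+\sqrt\tau\,e,\qquad\|e\|_{L^2}\leq C_0.
$$
Put $a=1/(2C_0)$, $m=\lceil a^2/t\rceil$ and $\tau=t/m$, so that $m\sqrt\tau\to a$. Compose $m$ independent blocks and use Chebyshev's inequality. This gives $T^\lambda_{0,t}\psi\leq\psi+1$ whp. Hence
$$
K_{0,t}(x,\{\psi\geq\psi(x)+2\})\leq e^{-\lambda}\quad\text{whp}.
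$$
Since $\lambda\sim(a/t)^{N_k}$, the claim follows from \eqref{Point}.
\end{proof}

\section{Identification of the Limit}

We now assume {\bf(R)} as well. The variational problem in \eqref{Ham} belongs to a Hamilton--Jacobi equation forced by white noise; see \cite{EKMS,Se} for such equations. For $k=1$ its scaling is the one behind the bound of order $\kappa^{1/3}$ for the parabolic Anderson model in \cite{CrM}. Here the problem is iterated: each effective Hamiltonian supplies the action for the next level.

\begin{lemma}\label{Geo}
For $1\leq k\leq r$, $\Delta_k$ is a smooth subbundle of $\ker\dif\varpi_{k+1}$, and it is bracket generating in each fibre of $\varpi_{k+1}$.
\end{lemma}
\begin{proof}
By the constant rank assumption, $\Delta_k$ is locally spanned by the smooth fields $\dif\pi_kZ_l\circ\sigma-\dif\pi_kZ_l\circ\sigma'$, where $\sigma,\sigma'$ are local sections of $\pi_k$. If $\psi\in C^\infty(M_{k+1})$, then $Z_l\psi$ is constant on the fibres of $\pi_k$, by \eqref{Down}. Hence $\Delta_k\subset\ker\dif\varpi_{k+1}$.

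Let $\mathfrak d$ be the Lie algebra generated by the sections of $\Delta_k$. Consider the fields $X$ on $M$ for which $\dif\pi_kX$ is a finite sum $\sum f_i\,Y_i\circ\pi_k$, with $f_i\in C^\infty(M)$ and $Y_i\in\mathfrak d$. They form a Lie algebra containing $\g_{k-1}$. It also contains $[X,Z_l]$ for $X\in\g_{k-1}$, because $\dif\pi_k[X,Z_l]$ is the derivative of $\dif\pi_kZ_l$ along the fibre in the direction $X$. So it contains $\g_k$. Therefore $\mathfrak d$ spans $\dif\pi_k\g_k(x)=\ker\dif\varpi_{k+1}$.
\end{proof}

Suppose that $k=0$, or that $|\cdot|_k$ is known to be a continuous norm on $\Delta_k$. We record two consequences.

First, Chow's theorem applies in each fibre of $\varpi_{k+1}$, locally uniformly in the base point. So these fibres have uniformly bounded $d_k$-diameter. For $k=r$, the distance $d_r$ induces the topology of $M_r$.

Second, choose smooth fields $Y_i$ spanning $\Delta_k$, taking the $V_\alpha$ if $k=0$. A curve of finite action solves $\dot\gamma=c^iY_i(\gamma)$ with $\int|c|^{q_k}\leq CI_k(\gamma)$, where $c$ has least norm. Keep $c$ fixed and move the starting point slightly. The curve then changes little in $W^{1,1}$ and its action increases little, uniformly over curves of bounded action. In particular, the Hopf--Lax operators
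$$
S^k_s\phi(z):=\sup_{\gamma:[0,s]\to M_k,\ \gamma_0=z}\big[\phi(\gamma_s)-I_k(\gamma)\big]
=\sup_{z'}\Big[\phi(z')-\frac{d_k(z,z')^{q_k}}{q_ks^{N_k}}\Big]
$$
preserve $C(M_k)$.

For $k\geq1$ and $\psi\in C^\infty(M_k)$, put $G=(Z_l\psi)_l$. This is a smooth function on $M_{k-1}$, equal to $G_{\dif\psi(z)}$ on the fibre over $z$. For $y\in M_{k-1}$ define
$$
A_L(y;w):=\sup_{\gamma_0=y}\Big[\int_0^LG(\gamma)\cdot\dif w-I_{k-1}(\gamma)\Big].
$$
The integral is bounded by $C\|w\|(1+\int|\dot\gamma|_{k-1})$, where $\|w\|$ is the supremum over $[0,L]$. Since $q_{k-1}\geq2$, only curves of length at most $C_L(1+\|w\|)$ matter, and
\begin{equation}\label{Abound}
\|A_L\|\leq C_L(1+\|w\|^2).
\end{equation}
By the preceding paragraph, $A_L$ is continuous in $(y,\psi,w)$.

\begin{lemma}\label{Cell}
For $1\leq k\leq r$, the limit \eqref{Ham} exists and $H_k$ is continuous. The function $|\cdot|_k$ is a continuous norm on $\Delta_k$ and is infinite off $\Delta_k$. For every compact $\mathcal K\subset C^\infty(M_k)$ and every $\eps>0$, there is $L$ such that
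$$
\E\sup_{\psi\in\mathcal K}\|L^{-1}A_L-H_k(\dif\psi)\|\leq\eps.
$$
\end{lemma}
\begin{proof}
We use induction on $k$. Let $a_L^+(z)$ and $a_L^-(z)$ be the maximum and minimum of $A_L$ on $\varpi_k^{-1}(z)$. They are continuous, since $\varpi_k$ is a fibre bundle with compact fibres. Splitting curves shows that $a^+$ is subadditive in time, and concatenating curves shows that $a^-$ is superadditive.

Any two points of a fibre can be joined in unit time at bounded cost. Changing a curve on $[0,1]$ and using \eqref{Abound}, we get $\E a_L^+-\E a_L^-\leq C$ for $L\geq1$. Hence the limit exists, and
\begin{equation}\label{Fek}
\E a_L^-\leq LH_k(\dif\psi)\leq\E a_L^+\leq\E a_L^-+C,
\end{equation}
with $C$ uniform on $\mathcal K$. So $H_k(\dif\psi)$ is continuous for each $\psi$. Since $H_k$ is finite and convex in $\xi$, it is jointly continuous.

The variable $A_{mL}$ lies between a sum of $m$ independent copies of $a_L^-$ and a sum of $m$ independent copies of $a_L^+$. The law of large numbers in $C(\mathcal K\times M_k)$ and \eqref{Fek} give
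$$
\limsup_{m\to\infty}\E\sup_{\mathcal K}\|A_{mL}/(mL)-H_k(\dif\psi)\|\leq C/L.
$$
This proves the last assertion.

The symmetry of $w$ shows that $H_k$ is even. With $q=q_{k-1}$, Brownian scaling gives $H_k(c^{q-1/2}\xi)=c^qH_k(\xi)$. So $H_k$ is homogeneous of degree $2q/(2q-1)=q_k'$.

If $\xi$ annihilates $\Delta_k$, then $G_\xi$ is constant and $H_k(\xi)=0$. Otherwise $G_\xi$ takes two distinct values, and the two corresponding constant curves give $\E a_L^+\geq c\sqrt L$. Then $H_k(\xi)>0$ by \eqref{Fek}. Thus $(q_k'H_k)^{1/q_k'}$ is a continuous seminorm whose kernel is the annihilator of $\Delta_k$, and $|\cdot|_k$ is its dual norm.
\end{proof}

\begin{proposition}\label{Lap}
Let $0\leq k\leq r$, $s>0$ and $\phi\in C(M_k)$. Then
$$
\|T^{t^{-N_k}}_{0,st}\phi-S^k_s\phi\|\to0\quad\text{in probability as }t\downarrow0.
$$
The same holds for the supremum over $\phi$ in a compact subset of $C(M_k)$.
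\end{proposition}
\begin{proof}
All the operators are contractions. So the last statement follows from the first, and we may take $\phi$ smooth. By \eqref{Scale} we may take $s=1$.

\smallskip
\noindent{\bf Step 0: the case $k=0$.} Let $\Phi^{h,w}$ be the time-one map of $\dot x=V_\alpha\dot h^\alpha+Z_l\dot w^l$. The pair $(\Phi_{0,t},W_{t\,\cdot})$ satisfies a large deviation principle in $C(M;M)\times C([0,1];\R^n)$, with speed $1/t$ and good rate function
$$
J(\Phi,w)=\inf\Big\{\frac12\int_0^1(|\dot h|^2+|\dot w|^2):\ \Phi=\Phi^{h,w}\Big\}.
$$
This is Schilder's theorem for rough paths combined with the continuity of the solution flow \cite[Chapters 11 and 13]{FV}.

The functional $\Gamma(\Phi)=\max_x[\phi(\Phi x)-S^0_1\phi(x)]$ is bounded and continuous, and $\Gamma\leq J(\cdot,0)$. By Varadhan's lemma and the compactness of the level sets of $J$,
$$
\lim_{\delta\downarrow0}\limsup_{t\downarrow0}\ t\log\E\big[e^{\Gamma(\Phi_{0,t})/t};\ \|W_{t\,\cdot}\|\leq\delta\big]\leq0.
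$$
Since $\|W_{t\,\cdot}\|\leq\delta$ whp, Markov's inequality gives $T^{1/t}_{0,t}\phi\leq S_1^0\phi+\eps$ whp.

Conversely, fix a Lipschitz path $h$. Formula \eqref{CM} for the control $h(\cdot/t)$ and Jensen's inequality give
$$
T^{1/t}_{0,t}\phi\geq\phi\circ\Phi^{h,0}-\frac12\int_0^1|\dot h|^2-\eps\quad\text{whp}.
$$
By compactness, finitely many $h$ suffice to approximate $S^0_1\phi$ uniformly. This settles $k=0$.

\smallskip
Now let $k\geq1$ and assume the proposition for $k-1$.

\smallskip
\noindent{\bf Step 1: one block.} Put $\lambda=\tau^{-N_k/2}$ and $w_s=\tau^{-1/2}W_{\tau s}$. We claim that for fixed $L$,
\begin{equation}\label{Block}
\lim_{\tau\downarrow0}\E\big\|\tau^{-1/2}(T^\lambda_{0,L\tau}\psi-\psi)-A_L(\cdot;w)\big\|=0,
\end{equation}
uniformly for $\psi$ in compact subsets of $C^\infty(M_k)$. Every estimate in this step has that uniformity.

Let $\delta=L/m\leq1$ and $w^{(j)}=w_{j\delta}-w_{(j-1)\delta}$. Write
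$$
\tau^{-1/2}\big(\psi(\Phi_{0,L\tau}x)-\psi(x)\big)=\Sigma+\rho,\qquad\Sigma:=\sum_{j=1}^mG(\Phi_{0,j\delta\tau}x)\cdot w^{(j)}.
$$
Then $|\rho|\leq\tau^{-1/2}\sum_j\|R_j\|$, where $R_j$ is the remainder of Lemma \ref{Corr} on the $j$th interval. Put $\kappa=\lambda\sqrt\tau=\tau^{-N_{k-1}}$ and $\Lambda(Y)=\kappa^{-1}\log\E^Be^{\kappa Y}$. The first term in \eqref{Block} is $\Lambda(\Sigma+\rho)$. For $0<\theta<1$, H\"older's inequality gives
\begin{equation}\label{Hol}
\begin{aligned}
\Lambda(\Sigma+\rho)&\leq(1-\theta)\Lambda\big(\Sigma/(1-\theta)\big)+\theta\Lambda(|\rho|/\theta),\\
(1-\theta)\Lambda(\Sigma+\rho)&\geq\Lambda\big((1-\theta)\Sigma\big)-\theta\Lambda(|\rho|/\theta).
\end{aligned}
\end{equation}

Given $W$, the $R_j$ are independent. Apply Lemma \ref{Corr} with $\lambda/\theta$ in place of $\lambda$. Since $\lambda\tau^{2^k}=\sqrt\tau$ and $\lambda^{-1}\log\lambda=o(\sqrt\tau)$, we obtain
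\begin{equation}\label{Rem}
\limsup_{\tau\downarrow0}\E\|\theta\Lambda(|\rho|/\theta)\|\leq CL(\sqrt\delta+\delta/\theta).
\end{equation}

For $c>0$, the flow property gives
$$
\Lambda(c\Sigma)=T^\kappa_{0,\delta\tau}\Big(cG\cdot w^{(1)}+T^\kappa_{\delta\tau,2\delta\tau}\big(cG\cdot w^{(2)}+\cdots\big)\Big).
$$
The law of $(w^{(j)})_j$ does not depend on $\tau$, and the induction hypothesis is uniform on compact sets of functions. So we may replace each $T^\kappa$ by $S^{k-1}_\delta$, starting with the innermost, with an error that tends to zero in probability. The error also tends to zero in $L^1$, because it is bounded by $Cc\sum_j|w^{(j)}|$. The resulting expression is
$$
A_L^\delta(y;cw):=\sup_{\gamma_0=y}\Big[c\sum_jG(\gamma_{j\delta})\cdot w^{(j)}-I_{k-1}(\gamma)\Big].
$$
The sum differs from $\int G(\gamma)\cdot\dif w$ by at most $C\sup_{|s-s'|\leq\delta}|w_s-w_{s'}|\int|\dot\gamma|_{k-1}$. Hence $A_L^\delta$ also satisfies \eqref{Abound}, and $\E\|A_L^\delta(\cdot;cw)-A_L(\cdot;cw)\|\to0$ as $\delta\to0$.

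In \eqref{Hol}, let $\tau\to0$, then $\delta\to0$, then $\theta\to0$. Together with \eqref{Rem}, this proves \eqref{Block}.

\smallskip
\noindent{\bf Step 2: comparison with smooth functions.} We argue as for monotone schemes \cite{BS}. Let $v$ be smooth on $[0,2]\times M_k$ and let $\eps>0$. We claim that
\begin{equation}\label{Comp}
\begin{aligned}
\partial_sv\geq H_k(\dif v)\quad&\Longrightarrow\quad T_{0,t}^{t^{-N_k}}v_0\leq v_1+\eps\quad\text{whp},\\
\partial_sv\leq H_k(\dif v)\quad&\Longrightarrow\quad T_{0,t}^{t^{-N_k}}v_0\geq v_1-\eps\quad\text{whp}.
\end{aligned}
\end{equation}
Given $\eps'>0$, take $L$ from Lemma \ref{Cell} for $\mathcal K=\{v_s\}$ and $\eps'$. Put
$$
m=\lfloor1/(Lt)\rfloor,\qquad\tau=t/(mL),\qquad\eta=L\sqrt\tau.
$$
Then $m\eta=t/\sqrt\tau\to1$, so $\lambda=\tau^{-N_k/2}\sim t^{-N_k}$.

Split $[0,t]$ into $m$ blocks of length $L\tau$. Number them $0,\dots,m-1$ backwards from $t$, and let $T_j$ be the operator $T^\lambda$ of block $j$. By \eqref{Block}, for small $t$,
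$$
\|T_jv_{j\eta}-v_{j\eta}-\eta H_k(\dif v_{j\eta})\|\leq\eta e_j,\qquad\E e_j\leq2\eps'.
$$
In the first case of \eqref{Comp} this gives $T_jv_{j\eta}\leq v_{(j+1)\eta}+\eta e_j+C\eta^2$. Iterating,
$$
T^\lambda_{0,t}v_0\leq v_{m\eta}+\eta\sum_je_j+C\eta.
$$
Since $\eps'$ is arbitrary, Markov's inequality and \eqref{Scale} prove the first implication. The second is symmetric.

\smallskip
\noindent{\bf Step 3: choice of $v$.} For the lower bound, let $Y_s$ be a smooth time-dependent section of $\Delta_k$. Let $\ell$ be smooth with $0\leq\ell-|Y|_k^{q_k}/q_k\leq\eps$. The solution of
$$
\partial_sv=Y_sv-\ell,\qquad v_0=\phi,
$$
is smooth and satisfies $\partial_sv\leq H_k(\dif v)$. Moreover, $v_1(z)\geq\phi(\gamma_1)-I_k(\gamma)-\eps$, where $\dot\gamma_s=Y_{1-s}(\gamma_s)$ and $\gamma_0=z$. Smooth controls are dense in $L^{q_k}$, so such curves approach the supremum defining $S^k_1\phi(z)$. By continuity and compactness, finitely many choices of $Y$ serve for all $z$. The lower bound now follows from \eqref{Comp}.

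For the upper bound, replace $|\cdot|_k$ by the continuous norm
$$
|a|_{k,\eps}:=\inf_{a'\in\Delta_k}\big(|a'|_k+|a-a'|/\eps\big)
$$
on $TM_k$. Let $v^\eps$ be the corresponding Hopf--Lax function with $v_0^\eps=\phi$. It is Lipschitz in $(s,z)$. Since $|\cdot|_{k,\eps}\leq|\cdot|_k$, dynamic programming gives $\partial_sv^\eps\geq H_k(\dif v^\eps)$ at every point of differentiability.

Extend $v^\eps$ to $s<0$ by $\phi+s\|H_k(\dif\phi)\|$. Mollify in charts, use a partition of unity, and add a small multiple of $s$. Because $H_k$ is continuous and convex, this produces smooth functions $v$ with $\partial_sv\geq H_k(\dif v)$, arbitrarily close to $v^\eps$ in the uniform norm.

Finally, $v_1^\eps\downarrow S^k_1\phi$ as $\eps\downarrow0$. This follows from the Arzel\`a--Ascoli theorem, lower semicontinuity of the convex actions, and $|\cdot|_{k,\eps}\uparrow|\cdot|_k$. The convergence is uniform by Dini's theorem. So \eqref{Comp} gives the upper bound.
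\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Put $\lambda=t^{-N_r}$ and $\mathcal I(x,x')=d_r(\pi_rx,\pi_rx')^{q_r}/q_r$. The function $\mathcal I$ is continuous. We first show that for every $\phi\in C(M)$,
\begin{equation}\label{Full}
\big\|T^\lambda_{0,t}\phi-\max_{x'}[\phi(x')-\mathcal I(\cdot,x')]\big\|\to0\quad\text{in probability}.
\end{equation}
Let $\phi_j\in C(M_j)$ be the maximum of $\phi$ over the fibres of $\pi_j$. The limit in \eqref{Full} is $S_1^r\phi_r$. The upper bound follows from $\phi\leq\phi_r$ and Proposition \ref{Lap}.

For the lower bound, fix a small $\theta>0$ and a large $s$. If $j<r$, then $\lambda\geq(\theta t/s)^{-N_j}$ for small $t$. Proposition \ref{Lap} and the bound on the diameters of the fibres give, whp,
$$
T^\lambda_{0,\theta t}\phi_j\geq S^j_s\phi_j-\eps\geq\phi_{j+1}-Cs^{-N_j}-\eps.
$$
Use this for $j=0,\dots,r-1$ on successive intervals of length $\theta t$, going backwards from $t$. On the remaining interval use Proposition \ref{Lap} with $k=r$. Letting $s\to\infty$ and $\theta,\eps\to0$ proves \eqref{Full}. As before, the convergence is uniform over compact sets of $\phi$.

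Fix $C_1>\max\mathcal I$ and $\delta>0$. Apply \eqref{Full} to the two equicontinuous families
$$
-C_1\min\{1,\dist(\cdot,x')/\delta\},\qquad-C_1\min\{1,\dist(\cdot,U_\delta(x'))/\delta\},\qquad x'\in M.
$$
We find that whp, for all $x,x'$,
\begin{equation}\label{Ball}
-\mathcal I(x,x')-\eps\leq t^{N_r}\log K_{0,t}(x,U_\delta(x'))\leq-\inf_{U_{2\delta}(x')}\mathcal I(x,\cdot)+\eps.
\end{equation}
The upper bound of the theorem follows from \eqref{Point} and \eqref{Ball} on letting $\delta\to0$.

For the lower bound, fix $\theta\in(0,1)$, and take $\delta$ from Proposition \ref{Local} with $\eps\theta^{N_r}$ in place of $\eps$. Then whp, for all $x,x'$,
\begin{align*}
t^{N_r}\log p_t(x,x')&\geq t^{N_r}\log\Big[K_{0,(1-\theta)t}(x,U_\delta(x'))\inf_{U_\delta(x')}p_{(1-\theta)t,t}(\cdot,x')\Big]\\
&\geq-(1-\theta)^{-N_r}\big(\mathcal I(x,x')+\eps\big)-\eps.
\end{align*}
Let $\eps$ and $\theta$ tend to zero.
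\end{proof}

\section{Strong Maximum Principle for SPDEs with Irregular Coefficients}

We work in the setting of Theorem \ref{Main3}, where no flow is available. We combine renormalization, as in \cite{DL,Zh}, with Moser's logarithmic estimate \cite{Mo} and an occupation time inequality in the spirit of Norris' lemma \cite{No}.

Let $\mathcal D$ be the space of smooth functions $\eta(x,y)$ that vanish for $x$ outside a compact subset of $D$. Write $\<v,\eta\>=\int_Dv_t\,\eta(\cdot,y_t)$, and put
$$
\mathcal T_l\eta:=-Z_l^*\eta+\nu_l\cdot\nabla_y\eta.
$$
The following formula is proved in the appendix.

\begin{lemma}\label{Ren}
Let $\beta\in C^2_b([0,\infty))$ and $\eta\in\mathcal D$. Then $V_\alpha\beta(u)=\beta'(u)V_\alpha u$. The process $\<\beta(u),\eta\>$ is continuous, and
\begin{align*}
\dif\<\beta(u),\eta\>={}&\big[\<\beta(u),\mathcal T_l\eta\>+\<\beta'(u)g^l,\eta\>\big]\dif W^l\\
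&+\big[\<\beta(u),\mathcal A\eta\>+\<\beta'(u)g^l,\mathcal T_l\eta\>+\<\beta'(u)F^\alpha,V_\alpha^*\eta\>\big]\dif t\\
&+\big\<\beta'(u)f-\beta''(u)\big(F^\alpha V_\alpha u-\tfrac12|g|^2\big),\eta\big\>\dif t,
\end{align*}
where
$$
\mathcal A\eta=\tfrac12Z_l^*Z_l^*\eta-\div(b\eta)-Z_l^*(\nu_l\cdot\nabla_y\eta)+\mu\cdot\nabla_y\eta+\tfrac12D_y^2\eta(\nu_l,\nu_l).
$$
\end{lemma}

For $\lambda\geq1$ set
$$
\beta(s)=\frac1\lambda\log\Big(1+\frac1{s+(e^\lambda-1)^{-1}}\Big),\qquad v=\beta(u),\qquad Y^\eta=\<v,\eta\>.
$$
Direct computation gives
$$
0\leq\beta\leq\beta(0)=1,\qquad-e^\lambda\leq\beta'\leq0,\qquad\beta''\geq\lambda(\beta')^2,\qquad s|\beta'|+s^2\beta''\leq2/\lambda.
$$
By {\bf(S)},
$$
\mathfrak e:=\beta''(u)\big(F^\alpha V_\alpha u-\tfrac12|g|^2+Ku^2\big)+|\beta'(u)|\big(f+K|Vu|+Ku\big)\geq\frac\lambda K|Vv|^2.
$$

Each argument below involves finitely many test functions. Choose $\zeta\in C_0^\infty(D)$ equal to one on their supports in $x$. Put
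$$
\ell_t=1+|\mu_t|+\|b_t\|_{W^{1,1}(\mathrm{supp}\,\zeta)},\qquad\kappa_t=\|\zeta Vv_t\|_{L^2}+1/\lambda.
$$
Let $\vartheta$ be the first time at which $|y_t|+\int_0^t\ell$ reaches a large fixed level. Constants may depend on this level, but not on $t$ or $\lambda$. Up to time $\vartheta$, Lemma \ref{Ren} reads
\begin{equation}\label{Y}
\dif Y^\eta=(Y^{\mathcal T_l\eta}+\rho^l)\dif W^l+(a-\<\mathfrak e,\eta\>)\dif t,\qquad|\rho|\leq C\kappa,\quad|a|\leq C(\ell+\kappa).
\end{equation}
This also holds for $\eta=\zeta^2$, because $|\nabla\zeta^2|\leq C|\zeta|$.

A \emph{remainder} is a random variable $R\geq0$ with $\E R^2\leq C(t+1/\lambda)$. Let $\mathcal E_t=\int_0^{t\wedge\vartheta}\<\mathfrak e,\zeta^2\>$, so that $\int_0^{t\wedge\vartheta}\kappa^2\leq C(1+\mathcal E_t)/\lambda$. Take $\eta=\zeta^2$ in \eqref{Y} and use Young's inequality. We get $\mathcal E_t\leq C+2m_t$, where $m$ is a local martingale with bracket at most $C(t+(1+\mathcal E_t)/\lambda)$. Localization gives $\E\mathcal E_t\leq C$. Hence $|m_t|$ is a remainder, and
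\begin{equation}\label{Energy}
\mathcal E_t+\lambda\int_0^{t\wedge\vartheta}\kappa^2\leq C+R.
\end{equation}

Let $\mathcal N_k=\mathrm{span}\{X^*\eta:X\in\g_k,\ \eta\in\mathcal D\}$. We have the identities
$$
[X,X']^*=X'^*X^*-X^*X'^*,\qquad[\tilde Z_l,X]^*=\mathcal T_lX^*-X^*\mathcal T_l.
$$
They imply
\begin{equation}\label{Nk}
\mathcal N_0=\sum_\alpha V_\alpha^*\mathcal D,\qquad\mathcal N_{k+1}\subset\mathcal N_k+\sum_l\mathcal T_l\mathcal N_k.
\end{equation}

\begin{proposition}\label{Weak}
Let $\eta\in\mathcal N_k$. For all $t,\theta>0$ and $\lambda\geq1$ there is a remainder $R$ such that
$$
\big|\{s\leq t\wedge\vartheta:\ |Y^\eta_s|>\theta\}\big|\leq(C+R)\,\lambda\,(\lambda\theta)^{-q_k'}.
$$
The constants do not depend on $t,\theta,\lambda$.
\end{proposition}
\begin{proof}
The estimate is trivial if $\lambda\theta\leq1$, because $\vartheta$ is bounded. So it becomes weaker as $k$ increases. It is also stable under finite sums.

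By \eqref{Energy} and Chebyshev's inequality, any process bounded by $C\kappa$ satisfies the estimate with $k=0$. This applies to $\rho$ and to $Y^{V_\alpha^*\eta}=\<V_\alpha v,\eta\>$. In view of \eqref{Nk}, it remains to assume the estimate for $Y=Y^\eta$ at level $k$, and to prove it at level $k+1$ for the martingale coefficient $h=(Y^{\mathcal T_l\eta}+\rho^l)_l$.

Apply It\^o's formula to $\sqrt{\delta^2+Y^2}$. The first derivative of $s\mapsto\sqrt{\delta^2+s^2}$ is bounded by one. The second is positive, and at least $1/(3\delta)$ on $[-\delta,\delta]$. The process $Y$ is bounded. By \eqref{Energy}, its drift has total variation at most $C+R$, and $\E\int_0^{t\wedge\vartheta}|h|^2\leq C(t+1/\lambda)$. Therefore
$$
\int_0^{t\wedge\vartheta}1_{\{|Y|\leq\delta\}}|h|^2\leq(C+R)\delta.
$$
With $p=q_k'$, it follows that
$$
\big|\{s\leq t\wedge\vartheta:\ |h_s|>\theta\}\big|\leq(C+R)\big(\lambda^{1-p}\delta^{-p}+\delta\theta^{-2}\big).
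$$
Choose $\delta^{p+1}=\lambda^{1-p}\theta^2$, and note that $2p/(p+1)=q'_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Let $\chi_t=1_{\{u_t=0\}}$. Then $v\geq\chi$, and $v\to\chi$ pointwise as $\lambda\to\infty$. For $0\leq\phi\in C_0^\infty(D)$, dropping $\mathfrak e$ in \eqref{Y} gives
\begin{equation}\label{Mono}
Y^\phi_t-Y^\phi_s\leq\Gamma^\lambda_t-\Gamma^\lambda_s,\qquad s\leq t\leq\vartheta,
\end{equation}
where
$$
\Gamma^\lambda_t=C\int_0^t(\ell+\kappa)\dif s+\int_0^t(Y^{\mathcal T_l\phi}+\rho^l)\dif W^l.
$$
By \eqref{Energy}, $\Gamma^\lambda$ converges uniformly on $[0,\vartheta]$, in probability, to a continuous process $\Gamma$. Hence almost surely
\begin{equation}\label{Mono2}
\<\chi_t-\chi_s,\phi\>\leq\Gamma_t-\Gamma_s\quad\text{for all }s\leq t\leq\vartheta.
\end{equation}

(I). The function $\<\chi_t,\phi\>=\inf_{\lambda\in\mathbb N}Y_t^\phi$ is upper semicontinuous in $t$. By \eqref{Mono2} it is therefore left continuous. Using countably many $\phi$, we see that $\chi$ is weakly-$*$ left continuous.

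Since $q_k'>1$, Proposition \ref{Weak} and Fatou's lemma give $\<\chi,X^*\phi\>=0$ for almost all $(t,\omega)$ with $t\leq\vartheta$, whenever $X\in\g_k$. By left continuity, this holds almost surely for all $0<t\leq\vartheta$. The space $\bigcup_k\g_k$ has a countable basis. Letting the stopping level tend to infinity proves (I).

(II). By (I), $\nabla\chi_t=0$, so $\chi_t\equiv0$ or $\chi_t\equiv1$ for each $t>0$. If $u_s\neq0$, then $\<\chi_s,\phi\><\int\phi$ for some $\phi$ in our countable family. By \eqref{Mono2}, $\chi_t\equiv0$ for $t$ slightly larger than $s$. By \eqref{Mono2} and the uniform continuity of $\Gamma$, this persists up to $\vartheta$, and hence for all time.

(III). Cover $O_k$ by countably many open sets, each mapped into $O$ by a fixed composition of local flows of fields in $\g_k$, frozen at $y_0$. Let $\phi$ be a smooth probability density with compact support in one of these sets, and let $\phi'$ be its push-forward. It suffices to argue on the event $\{\<\chi_0,\phi\><1-3\theta\}$, for fixed $\phi$ and $\theta>0$.

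A density transported by $X$ solves $\partial_s\phi_s=X^*\phi_s$. So $\phi'-\phi=\eta(\cdot,y_0)$ for some $\eta\in\mathcal N_k$. Put $t_j=2^{-j}$ and $\lambda_j=\Lambda t_j^{-N_k}$. Since $N_k(q_k'-1)=1$, Proposition \ref{Weak} with $\lambda=\lambda_j$ gives
$$
\big|\{s\leq t_j\wedge\vartheta:\ |Y^\eta_s|>\theta\}\big|\leq(C+R_j)\,\theta^{-q_k'}\Lambda^{1-q_k'}t_j.
$$
Here $\sum_j\E R_j^2<\infty$, so $R_j\to0$ almost surely. Fix $\Lambda$ large. Then for all large $j$ there is $s_j\leq t_j$ with $|Y^\eta_{s_j}|\leq\theta$.

In the same way, Doob's inequality shows that $\sup_{t\leq2t_j}|\Gamma_t^{\lambda_j}|\to0$ almost surely, for both $\phi$ and $\phi'$. Also $y_{s_j}\to y_0$. By \eqref{Mono}, for large $j$ and all $t\in[t_j,2t_j]$,
$$
Y_t^{\phi'}\leq Y_{s_j}^{\phi'}+o(1)\leq Y^\phi_{s_j}+\theta+o(1)\leq Y_0^\phi+\theta+o(1)\leq1-\theta.
$$
Since $\beta(u)\geq1-e^{\lambda_j}u$, we get $\<u_t,\phi'\>\geq\theta e^{-\lambda_j}$. This proves (III).
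\end{proof}

\section{Application to Nonlinear Filtering}

Return to the compact manifold $M$, and let $h\in C^\infty(M;\R^n)$. The signal $x_t$ and the observation $y_t$ satisfy
$$
\dif x_t=V_0(x_t)\dif t+V_\alpha(x_t)\circ\dif B^\alpha_t+Z_l(x_t)\circ\dif y^l_t,\qquad\dif y_t=h(x_t)\dif t+\dif\tilde B_t.
$$
Here $y_0=0$, the law of $x_0$ is an arbitrary probability measure $\Pi_0$, and $x_0$ and the Brownian motions $B,\tilde B$ are independent. Let $f_t$ be the conditional density of $x_t$ given $y|_{[0,t]}$.

\begin{theorem}
Under {\bf(H)}, for each $t>0$, almost surely $f_t>0$ on $M$. If {\bf(R)} also holds, then for each $x'\in M$, in probability,
$$
\lim_{t\downarrow0}t^{N_r}\log f_t(x')=-\frac1{q_r}\min_{x\in\mathrm{supp}\,\Pi_0}d_r(\pi_rx,\pi_rx')^{q_r}.
$$
\end{theorem}
\begin{proof}
On a bounded time interval, pass to the equivalent measure under which $W=y$ is a Brownian motion independent of $(x_0,B)$. Put
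$$
\rho_t=\exp\Big(\int_0^th(x_s)\cdot\dif W_s-\frac12\int_0^t|h(x_s)|^2\dif s\Big).
$$
For $c\in\R$, let $u^c_t$ be the density of the measure $A\mapsto\E[1_A(x_t)\rho_t^c\,|\,W]$. It is smooth; see \cite{BM}. Alternatively, repeat the proof of Lemma \ref{Ker} using H\"ormander's theorem, since the weights only add a smooth drift and potential to the two-point generator.

Bayes' formula gives $f_t=u_t^1/\int u_t^1$, and $\int u^1_t\to1$ in probability. Moreover,
$$
u_t^0=\int p_t(x,\cdot)\,\Pi_0(\dif x).
$$
So $u_t^0$ has both asserted properties, by Theorems \ref{Main1} and \ref{Main2}. For $0<\theta<1$, H\"older's inequality gives
$$
u^1_t\leq(u_t^0)^{1-\theta}(u_t^{1/\theta})^\theta,\qquad u_t^0\leq(u_t^1)^{1-\theta}(u_t^{1-1/\theta})^\theta.
$$
The second inequality proves positivity.

Up to a bounded factor, $\rho_t^c$ is the Girsanov density that adds $ch^lZ_l$ to the drift. Hence $\E u_t^c(x')\leq C_ct^{-C_c}$ by \eqref{KS}, and $t^{N_r}\log^+u_t^c(x')\to0$ in probability. Take logarithms in the two inequalities, let $t\to0$, and then let $\theta\to0$.
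\end{proof}

\section{Appendix: Proof of Lemma \ref{Ren}}

Let $J$ denote convolution in $x$ with a non-negative mollifier of width $\eps$. All statements are local in $x$. We use three commutator limits as $\eps\to0$.
\begin{enumerate}[(a)]
\item If $X$ is a smooth vector field and $v\in L^2_{loc}$, then $[J,X]v\to0$ in $L^2_{loc}$.
\item Under the same assumptions, $[[J,X],X]v\to0$ in $L^2_{loc}$.
\item If $b\in L^1_tW^{1,2}_{loc}$ and $v\in L^\infty_tL^2_{loc}$, then $[J,b\cdot\nabla]v\to0$ in $L^1_tL^1_{loc}$.
\end{enumerate}
Limit (c) is \cite[Lemma II.1]{DL}. Limit (a) is Friedrichs' lemma, and double commutators as in (b) also appear in \cite{Qi}. For both, consider kernels $\eps^{-d}k_\eps(x,(x-x')/\eps)$, where $k_\eps$ is bounded in $C^\infty$ and has fixed compact support in its second variable. The corresponding operators are uniformly bounded on $L^2_{loc}$. Their commutators with $X$ have the same form, because $(X(x-\eps z)-X(x))/\eps$ is bounded in $C^\infty$. So (a) and (b) reduce to smooth $v$, for which they are clear. The bounds are uniform for $y$ in compact sets.

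Put $u^\eps=Ju$. We have
$$
JZ_lZ_l=Z_lZ_lJ+2Z_l[J,Z_l]+[[J,Z_l],Z_l].
$$
Hence $u^\eps$ solves \eqref{Rough} with $F^\eps=JF$, with $g^{l,\eps}=Jg^l-[J,Z_l]u$, and with
$$
f^\eps=Jf+\tfrac12[[J,Z_l],Z_l]u-[J,Z_l]g^l+[J,V_\alpha]F^\alpha+[J,b\cdot\nabla]u.
$$
Weak continuity makes $u$ locally bounded in time with values in $L^2_{loc}$. By (a)--(c), almost surely and locally in $(t,x)$,
$$
(F^\eps,g^\eps,Vu^\eps)\to(F,g,Vu)\ \text{ in }L^2,\qquad f^\eps\to f\ \text{ in }L^1.
$$
In particular, $V_\alpha\beta(u)=\beta'(u)V_\alpha u$.

Apply It\^o's formula at each point $x$. With $\beta$ and its derivatives evaluated at $u^\eps$, it gives
\begin{align*}
\dif\beta={}&\big[\tfrac12Z_lZ_l\beta-Z_l(\beta'g^{l,\eps})+V_\alpha(\beta'F^{\alpha,\eps})+b\cdot\nabla\beta+\beta'f^\eps\big]\dif t\\
&-\beta''\big(F^{\alpha,\eps}V_\alpha u^\eps-\tfrac12|g^\eps|^2\big)\dif t+(\beta'g^{l,\eps}-Z_l\beta)\dif W^l.
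\end{align*}
Apply the product rule with $\eta(x,y_t)$ and integrate by parts in $x$. This gives the formula of the lemma for $u^\eps$.

By the convergences above and the boundedness of $\beta,\beta',\beta''$, the integrated right side converges in probability, locally uniformly in time. The left side converges for every $t$, since $u_t^\eps\to u_t$ in $L^2_{loc}$. This proves the lemma. \qed

\end{document}
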